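\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Residue Proof of the Stability of the Toda $m$-soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benes, Hoffman and Wayne that Toda multi-solitons are linearly stable in exponentially weighted spaces. Differentiating the $(m+1)$-soliton formula gives the Green's function of the linearized equation as a single residue. When the contour is enlarged, the poles that it crosses produce the symplectic orthogonality conditions, and Parseval's identity bounds what remains. We also give a proof of nonlinear stability which needs no modulation equations.
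\end{abstract}

\section{Introduction}

A supersonic solitary wave outruns the small waves created by a perturbation, so these should decay in a norm which discounts whatever is left behind. For several interacting solitons this is harder to prove than for one, because the linearized equation depends on time in every frame. Benes, Hoffman and Wayne \cite{BHW} proved it for the Toda lattice
\begin{equation}\label{toda}
\ddot Q_n=e^{-(Q_n-Q_{n-1})}-e^{-(Q_{n+1}-Q_n)},\qquad n\in\Z .
\end{equation}

The $m$-soliton solutions of \eqref{toda} are given by a classical formula \cite{Toda}. Let $0<\kappa_1<\dots<\kappa_m$ and $\gamma_j\in\R$, and put $z_j=e^{\kappa_j}$ and $\theta_j=\kappa_jn-t\sinh\kappa_j+\gamma_j$. Then
\begin{equation}\label{soliton}
Q^m_n=\log\frac{\tau_n}{\tau_{n+1}},\qquad
\tau_n=\det\Big(\delta_{ij}+\frac{e^{\theta_i+\theta_j}}{z_iz_j-1}\Big)_{i,j=1}^m .
\end{equation}
We write $\xi=(\kappa,\gamma)$ for the parameters. The formula in \cite{Toda,BHW} is normalized at the other end of the lattice. The two differ by a change of phases which affects none of the statements below; see the Appendix.

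The linear estimate of \cite{BHW} is proved by induction on $m$, using linearized B\"acklund transformations. That argument needs their Fredholm theory, the transport of the orthogonality conditions, and bounds on inverses which are uniform in time and rest on the resolution of $Q^m$ into single solitons. We solve the linearized equation instead. The only fact about the lattice that we use for this is that \eqref{soliton} solves \eqref{toda} for every $m$.

\subsection{Hamiltonian Formulation}

Let $(Sx)_n=x_{n+1}$, $R=(S-I)Q$, $P=\dot Q$ and $U=(R,P)$. Equation \eqref{toda} becomes $\dot U=JH'(U)$, where
\[
J=\begin{pmatrix}0&S-I\\ I-S^{-1}&0\end{pmatrix},\qquad
H=\sum_n\big(\tfrac12P_n^2+e^{-R_n}-1+R_n\big).
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and pairing of $\ell^2$, and $\ell^2_a$ for the space with norm $\|x\|_a=\|e^{an}x\|$. The same symbols are used for pairs of sequences. Throughout, $0<a<2\kappa_1$ and
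\[
\omega=2\sinh(a/2).
\]

Let $\Phi(t,s)$ be the evolution operator of $\dot u=JH''(U^m)u$. Since $S$ has norm $e^{-a}$ on $\ell^2_a$, the operator $S-I$ is invertible there. We may therefore write $u=((S-I)q,p)$ and work with $(q,p)\in\ell^2_a$, whose norm is equivalent to that of $u$. The linearized equation reads
\begin{equation}\label{lin}
\ddot q=(I-S^{-1})e^{-R^m}(S-I)q,\qquad p=\dot q .
\end{equation}

Let $\partial$ stand for any $\partial_{\gamma_j}$ or $\partial_{\kappa_j}$. Expanding the determinant shows that $\partial Q^m$ and $\partial P^m$ are $O(|n|e^{2\kappa_1n})$ as $n\to-\infty$ and $O(n)$ as $n\to+\infty$, so they belong to $\ell^2_{-a}$. With $J$ inverted on that space, summation by parts gives
\begin{equation}\label{sympl}
\langle u,J^{-1}\partial U^m\rangle=\langle p,\partial Q^m\rangle-\langle q,\partial P^m\rangle .
\end{equation}
Let $X_m(s)$ be the space of $u\in\ell^2_a$ for which these $2m$ numbers vanish at time $s$.

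\subsection{Main Results}

The main theorem is \cite[Theorem 1.1]{BHW}. Its entire proof is in Section 2.

\begin{theorem}\label{main}
Let $c>1$, $a\in(0,2\kappa_1)$ and $\beta=ca-2\sinh(a/2)$. There is a constant $K$, depending only on $a$ and $\kappa$, such that for all $T\in\R$, $t\ge s$ and $u_0\in X_m(s)$,
\[
\|e^{a(n-ct-T)}\Phi(t,s)u_0\|\le Ke^{-\beta(t-s)}\|e^{a(n-cs-T)}u_0\| .
\]
\end{theorem}

Section 3 treats the nonlinear problem, which is the subject of the second theorem of \cite{BHW}.

\begin{theorem}\label{nonlinear}
Fix $\xi$ and $t_0$, let $a,c,\beta$ be as above, and let $\beta'<\beta$. There are $\delta,K>0$ with the following property. Suppose that $u_0\in\ell^2_a$ and $\|u_0\|<\delta$, and let $u$ be the Toda solution with $u(t_0)=U^m(t_0;\xi)+u_0$. Then there is a constant vector $\xi^+$ such that $v(t)=u(t)-U^m(t;\xi^+)$ satisfies, for all $t\ge t_0$ and $T\in\R$,
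\begin{align}
\|e^{a(n-ct-T)}v(t)\|&\le Ke^{-\beta'(t-t_0)}\|e^{a(n-ct_0-T)}u_0\|,\label{nl1}\\
\|v(t)\|&\le K(\|u_0\|+\|u_0\|_a).\label{nl2}
\end{align}
If also $\|u_0\|_a<\delta$, then $|\xi^+-\xi|\le K\|u_0\|_a$. The corresponding statement holds for $t\le t_0$, with $-a$ in place of $a$ and $|t-t_0|$ in place of $t-t_0$.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{BHW} allows parameters $\xi(t)$ which vary and converge. We take $\xi(t)\equiv\xi^+$, and our $\delta$ and $K$ do not depend on $T$. There is one other difference. In place of \eqref{nl2}, that theorem states
\begin{equation}\label{printed}
\|v(t)\|^2+|\xi(t)-\xi(t_0)|\le K\|v(t_0)\|^2,
\end{equation}
without specifying what $K$ depends on. If $K$ may depend on $u_0$, this follows from \eqref{nl2}, since $v(t_0)=0$ forces $v\equiv0$. If $K$ is to be independent of $u_0$, and $\xi(t_0)$ close to $\xi$, then it cannot hold together with the decay estimate; see Proposition \ref{false}.
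\end{remark}

Exponential weights were used to prove the stability of solitary waves by Pego and Weinstein \cite{PW}, and on lattices by Friesecke and Pego \cite{FP}. The case $m=1$ of Theorem \ref{main} is due to Mizumachi and Pego \cite{MP}.

The idea of solving a linearized integrable equation with squared eigenfunctions is old \cite{Kaup,Sachs}. The closest precedent for Section 2 is the work of Haragus and Sattinger \cite{HS}, who used Sachs's completeness theorem to estimate the propagator about KdV multi-solitons, in weighted spaces among others. A recent application to the Camassa--Holm equation is \cite{CLLW}. Adding an infinitesimal soliton is the vertex operator construction of \cite{DKM}. What we contribute is a derivation which needs no scattering theory or completeness theorem. Completeness is replaced by the symmetry $z\mapsto1/z$, and uniformity in time comes from the positivity of one matrix.

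Section 3 follows the strategy of conjugating nonlinear flows, as in \cite{MV}. Hoffman and Wayne \cite{HW} used it to prove orbital stability of Toda multi-solitons in $\ell^2$. We implement it with the double commutation method \cite{GT,Teschl}. For long-time asymptotics obtained by inverse scattering, see \cite{KT}.

\section{Linear stability of the Toda $m$-soliton solution}

We drop the superscript $m$ and denote points of space-time by $x=(n,t)$ and $y=(k,s)$. We show (i) that \eqref{lin} has an explicit family of solutions $w(x,z)$ which contains the neutral modes, (ii) that its Green's function is a residue built from $w$, and (iii) that on $X_m$ this residue may be replaced by an integral over the circle $|z|=e^{-a/2}$.

\subsection{An infinitesimal soliton solves the linearized equation}

Let $\one=(1,\dots,1)^{\top}$ and
\[
\alpha_{ij}=\frac1{z_iz_j-1},\qquad D=\diag(e^{-2\theta_j}),\qquad b=b(x)=(D+\alpha)^{-1}\one .
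\]
The matrix $\alpha$ is positive definite, being the Gram matrix of the linearly independent sequences $(z_j^{-l})_{l\ge1}$. Passing from $n$ to $n+1$ adds the rank one matrix $(e^{\theta_i}e^{\theta_j})$ to the matrix in \eqref{soliton}. Hence
\begin{equation}\label{eQ}
e^{-Q}=1+\one^{\top}(D+\alpha)^{-1}\one .
\end{equation}

\begin{lemma}\label{bounds}
The quantities $b$, $Db$, $\dot b$, $Q$ and $P$ are bounded, uniformly in $x$ and $\gamma$ and locally uniformly in $\kappa$.
\end{lemma}

\begin{proof}
Since $D>0$, we have $\|(D+\alpha)^{-1}\|\le\|\alpha^{-1}\|$. This bounds $b$, then $Db=\one-\alpha b$, and then $\dot b=-2(D+\alpha)^{-1}\diag(\sinh\kappa_j)Db$. Finally $1\le e^{-Q}=1+\one^{\top}b$.
\end{proof}

For complex $z$ define
\[
E(x,z)=z^ne^{t(1/z-z)/2},\qquad f(x,z)=1-\sum_j\frac{b_j}{z_jz-1},
\]
\[
\psi(x,z)=e^{Q/2}Ef,\qquad w(x,z)=\psi(x,z)^2 .
\]
Suppressing $x$, we have $E(z)E(1/z)=1$ and $e^{\gamma_j}E(z_j)=e^{\theta_j}$. Also
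\begin{equation}\label{values}
f(\infty)=1,\qquad f(0)=e^{-Q},\qquad f(z_j)=1-(\alpha b)_j=e^{-2\theta_j}b_j .
\end{equation}
The residue of $f$ at $1/z_j$ is $-b_j/z_j$. It follows that
\begin{equation}\label{rescond}
\Res_{z=1/z_j}\psi(x,z)=-\frac{e^{2\gamma_j}}{z_j}\,\psi(x,z_j),
\end{equation}
with a factor that does not depend on $x$.

\begin{lemma}\label{modes}
For each $z\notin\{0,1/z_1,\dots,1/z_m\}$, the function $w(\cdot,z)$ solves \eqref{lin}. Moreover
\[
\partial_{\gamma_j}Q=-2e^{2\gamma_j}w(\cdot,z_j),\qquad
\partial_{\kappa_j}Q=-z_je^{2\gamma_j}\,\partial_zw(\cdot,z_j).
\]
\end{lemma}

\begin{proof}
Let $z>1$ be real and different from the $z_j$. Let $Q^\eps$ be the $(m+1)$-soliton obtained by adjoining the parameters $z_{m+1}=z$ and $e^{2\gamma_{m+1}}=\eps$. This borders $D+\alpha$ with the column $h=((z_jz-1)^{-1})_j$ and the corner entry $\eps^{-1}E^{-2}+(z^2-1)^{-1}$. Block inversion in \eqref{eQ} gives
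\[
e^{-Q^\eps}=e^{-Q}+\frac{(1-h^{\top}b)^2}{\eps^{-1}E^{-2}+(z^2-1)^{-1}-h^{\top}(D+\alpha)^{-1}h}
=e^{-Q}+\eps E^2f^2+O(\eps^2).
\]
Thus $w=-\partial_\eps Q^\eps|_{\eps=0}$, which solves \eqref{lin}. The other values of $z$ follow by analytic continuation.

Next, \eqref{eQ} gives $\partial e^{-Q}=-b^{\top}\partial(D+\alpha)\,b$. By \eqref{values},
\begin{align*}
\partial_{\gamma_j}e^{-Q}&=2e^{-2\theta_j}b_j^2=2e^{2\gamma_j}(E^2f^2)(z_j),\\
\partial_{z_j}e^{-Q}&=2e^{-2\theta_j}b_j^2\,\partial_{z_j}\theta_j+2b_j\sum_i\frac{z_ib_i}{(z_iz_j-1)^2}
=e^{2\gamma_j}\,\partial_z(E^2f^2)(z_j).
\end{align*}
Multiply by $-e^Q$ and use $\partial_{\kappa_j}=z_j\partial_{z_j}$.
\end{proof}

\subsection{The Green's function is a residue}

Put $F=e^Qf^2$ and define
\begin{equation}\label{green}
\begin{split}
G(x,y)&=\Res_{z=0}\frac{w(x,z)\,w(y,1/z)}{1-z^2}\\
&=\Res_{z=0}\;z^{2(n-k)}e^{(t-s)(1/z-z)}\,\frac{F(x,z)F(y,1/z)}{1-z^2}.
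\end{split}
\end{equation}

\begin{lemma}\label{anti}
$G(x,y)=-G(y,x)$.
\end{lemma}

\begin{proof}
Consider
\[
W(z)=\psi(x,z)\psi(y,1/z)-\psi(y,z)\psi(x,1/z).
\]
Its simple poles at the points $1/z_j$ cancel, by \eqref{rescond}. Since $W(1/z)=-W(z)$, it is also regular at the points $z_j$, and it vanishes at $\pm1$. So the form $W^2\,dz/(1-z^2)$ is holomorphic on $\mathbb C\setminus\{0\}$. It is invariant under $z\mapsto1/z$, which reverses the orientation of the unit circle. Its integral over that circle therefore vanishes, and so does its residue at $0$.

Now expand $W^2$. The two squares contribute $G(x,y)+G(y,x)$ to this residue. The cross term contributes nothing, because $\psi(x,z)\psi(x,1/z)=e^{Q}f(x,z)f(x,1/z)$ is holomorphic at $0$, as is the same expression in $y$.
\end{proof}

Let $e_k$ denote the $k$-th unit sequence.

\begin{proposition}\label{fund}
For fixed $y=(k,s)$, the functions $G(\cdot,y)$ and $-\partial_sG(\cdot,y)$ are the solutions of \eqref{lin} in $\ell^2_a$ whose data $(q,p)$ at time $s$ are $(0,e_k)$ and $(e_k,0)$, respectively.
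\end{proposition}

\begin{proof}
Both solve \eqref{lin} by Lemma \ref{modes}. Computing the residue on a circle of small radius $\eps$ shows that $G$ and its derivatives in $t$ and $s$ are $O(\eps^{2(n-k)})$, locally uniformly in time. By Lemma \ref{anti} they are $O(\eps^{2|n-k|})$. Hence the two functions are solutions in $\ell^2_a$.

The last fraction in \eqref{green} is holomorphic at $z=0$, and by \eqref{values} its value there is $1$ when $x=y$. For $t=s$ and $n\ge k$ we can therefore read off
\[
G=0,\qquad \partial_tG=\delta_{nk},\qquad \partial_sG=-\delta_{nk}.
\]
Lemma \ref{anti} extends these identities to $n<k$. Differentiating the second one along $t=s$ gives $\partial_s\partial_tG=-\partial_t^2G$ there, and this is zero by \eqref{lin} and the first identity.
\end{proof}

\subsection{Linear stability of the Toda flow}

Let
\[
G^a(x,y)=\frac1{2\pi i}\oint_{|z|=e^{-a/2}}\frac{w(x,z)\,w(y,1/z)}{1-z^2}\,dz .
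\]

\begin{lemma}\label{parseval}
For $t\ge s$, the kernels $G^a$, $\partial_tG^a$, $\partial_sG^a$ and $\partial_t\partial_sG^a$ define operators on $\ell^2_a$ of norm at most $Ke^{\omega(t-s)}$, where $K$ depends only on $a$ and $\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{bounds}, $F(x,z)$ and $\partial_tF(x,z)$ are linear combinations of finitely many fixed rational functions of $z$, with coefficients bounded in $x$. Each of the four kernels is therefore a finite sum of terms
\[
c_1(x)\,c_2(y)\,\frac1{2\pi i}\oint_{|z|=e^{-a/2}} z^{2(n-k)}e^{(t-s)(1/z-z)}r(z)\,\frac{dz}{z},
\]
where $c_1,c_2$ are bounded and $r$ is a fixed rational function with no pole on the circle. The factors $c_1,c_2$ act as bounded multiplication operators. For $z=e^{-a/2+i\vartheta}$, conjugation by the weight $e^{an}$ turns $z^{2(n-k)}$ into $e^{2i(n-k)\vartheta}$. By the Cauchy--Schwarz inequality and Parseval's identity, the operator defined by the integral thus has norm at most the maximum of $|e^{(t-s)(1/z-z)}r(z)|$ on the circle. It remains to observe that $\operatorname{Re}(1/z-z)=\omega\cos\vartheta$.
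\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $a<2\kappa_1$, the circle $|z|=e^{-a/2}$ encloses the points $1/z_j$. At each of them $w(x,z)$ has a pole of order at most two, and $w(y,1/z)$ is holomorphic. The residue there is a combination of $w(y,z_j)$ and $\partial_zw(y,z_j)$ with coefficients depending only on $x$. By Lemma \ref{modes}, there are thus functions $g_l$ such that
\[
G(x,y)=G^a(x,y)+\sum_{l=1}^{2m}g_l(x)\,\partial_{\xi_l}Q(y).
\]
Let $u(t)=\Phi(t,s)u_0$. If $(q(s),p(s))$ is finitely supported, Proposition \ref{fund} and \eqref{sympl} give
\[
q_n(t)=\sum_k\big(G^a(x,y)\,p_k(s)-\partial_sG^a(x,y)\,q_k(s)\big)
+\sum_{l=1}^{2m}g_l(x)\,\langle u_0,J^{-1}\partial_{\xi_l}U(s)\rangle ,
\]
and $p_n(t)$ is given by the $t$-derivative of this formula. For fixed $x$, every term in both formulas is continuous in $u_0\in\ell^2_a$, so they hold on all of $\ell^2_a$. If $u_0\in X_m(s)$ the last sum vanishes, and Lemma \ref{parseval} gives
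\[
\|\Phi(t,s)u_0\|_a\le Ke^{\omega(t-s)}\|u_0\|_a .
\]
Multiplying by $e^{-a(ct+T)}$ completes the proof.
\end{proof}

\section{Nonlinear Stability}

We remove the solitons from the initial data one at a time, let the small remainder evolve, and put the solitons back. Section 3.1 recalls the transformation that does this, Section 3.2 proves two Lipschitz estimates for it, and Section 3.3 combines them.

Data in $\ell^2\cap\ell^2_a$ give global solutions. These are bounded in $\ell^2$ by conservation of $H$, remain in $\ell^2_a$ by Gronwall's inequality, and are unique among bounded solutions. In this section we use the phases of formula \eqref{taustar} in the Appendix. We let $\xi'$ denote the parameters of the first $m-1$ solitons.

\subsection{Double commutation}

For a solution $U$, put $A_n=e^{-R_n/2}$ and
\[
(L\phi)_n=A_n\phi_{n+1}+A_{n-1}\phi_{n-1}+P_n\phi_n .
\]
A \emph{wave function} at $\lambda>2$ is a real solution of
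\[
L\phi=\lambda\phi,\qquad \dot\phi_n=\tfrac12(A_{n-1}\phi_{n-1}-A_n\phi_{n+1})
\]
which is square summable at $+\infty$. We quote the following classical facts from \cite{Fl,GT,Teschl}, in our normalization.

\begin{proposition}\label{classical}
\begin{enumerate}
\item[(i)] The spectrum of $L$ does not depend on $t$. A unit eigenvector at one time, with eigenvalue $\lambda>2$, extends to a wave function which is a unit eigenvector at all times.
\item[(ii)] Let $\phi$ be a wave function and suppose that $\sigma_n=1\pm\sum_{k\ge n}\phi_k^2$ is positive. Then $\hat Q_n=Q_n+\log(\sigma_n/\sigma_{n+1})$ solves \eqref{toda}, and $\hat\phi_n=\phi_n/\sqrt{\sigma_n\sigma_{n+1}}$ is a wave function for it at the same $\lambda$. We write $\hat U=\cC_\pm(U,\phi)$.
\item[(iii)] The spectrum of $L(U^m)$ is $[-2,2]\cup\{2\cosh\kappa_1,\dots,2\cosh\kappa_m\}$. We have $U^m(\cdot;\xi)=\cC_+(U^{m-1}(\cdot;\xi'),\phi)$ for a wave function $\phi$ at $2\cosh\kappa_m$, and $\sigma$ is then the quotient of the determinants \eqref{taustar} of orders $m$ and $m-1$.
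\end{enumerate}
\end{proposition}

Telescoping gives $1\mp\sum_{k\ge n}\hat\phi_k^2=1/\sigma_n$, so that $U=\cC_\mp(\hat U,\hat\phi)$. In (iii), $\sigma-1$ is proportional to $e^{-2\gamma_m}$, so rescaling $\phi$ only changes $\gamma_m$. Also $\sigma_n\to\infty$ as $n\to-\infty$, so $\hat\phi$ is a unit eigenvector of $L(U^m)$. Because $A_n>0$, an eigenvalue at the top of the spectrum is simple and has a positive eigenvector. All the wave functions that we need can thus be taken positive.

Set $\rho_n=\phi_{n+1}/\phi_n$ and $Y_n=\phi_n^2/\sigma_{n+1}$. Since $\dot\sigma_{n+1}=\pm A_n\phi_n\phi_{n+1}$, we have
\begin{equation}\label{hat}
\hat R=R+(S-I)\log(1\pm Y),\qquad \hat P=P\mp(I-S^{-1})(A\rho Y).
\end{equation}
The eigenvalue equation reads
\begin{equation}\label{riccati}
A_n\rho_n+A_{n-1}/\rho_{n-1}+P_n=\lambda ,
\end{equation}
which bounds $\rho$ and $1/\rho$ in terms of $\lambda$ and $\sup_n|U_n|$. Finally, if $\lambda$ lies above the spectrum of the restriction $L_{>n}$ of $L$ to the sites $k>n$, then
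\begin{equation}\label{weyl}
(\phi_k/\phi_n)_{k>n}=A_n(\lambda-L_{>n})^{-1}e_{n+1}.
\end{equation}

\subsection{Adding and removing a soliton are Lipschitz operations}

We write $\Delta$ for the difference between corresponding quantities of two solutions $u$ and $\tilde u$.

\begin{lemma}[Adding]\label{add}
Let $u,\tilde u$ be solutions in $\ell^2\cap\ell^2_a$, with positive wave functions $\phi,\tilde\phi$ at the same $\lambda\le M$. Suppose that both solutions are bounded by $M$, and that both spectra lie below $\lambda-1/M$. After $\tilde\phi$ is multiplied by a suitable positive constant, we have at every time
\[
\|\cC_+(u,\phi)-\cC_+(\tilde u,\tilde\phi)\|_a\le K(a,M)\,\|u-\tilde u\|_a .
\]
\end{lemma}

\begin{proof}
Let $d_n=\sum_{k\ge n}|u_k-\tilde u_k|$ and $\Sigma_n=\sum_{k>n}\phi_k^2/\phi_n^2$. By \eqref{weyl} and the resolvent identity,
\[
|\Delta\rho_n|+|\Delta\Sigma_n|\le Kd_n .
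\]
Hence $\Delta\log\phi_n$ has a limit as $n\to+\infty$. The limit does not depend on $t$, because
\[
\partial_t\Delta\log\phi_n=\tfrac12\Delta(A_{n-1}/\rho_{n-1}-A_n\rho_n)=O(d_{n-1}).
\]
Rescale $\tilde\phi$ to make it zero. Then $|\Delta\log\phi_n|\le K\sum_{k\ge n}d_k$. Taking tail sums is the operator $(I-S)^{-1}$, which is bounded on $\ell^2_a$. So $\Delta\rho$, $\Delta\Sigma$ and $\Delta\log\phi$ all have norm at most $K\|u-\tilde u\|_a$ in that space.

Now $Y_n=1/(\phi_n^{-2}+\Sigma_n)$, and $\Sigma_n\ge\rho_n^2$ is bounded below. Thus $Y_n$ is a bounded and globally Lipschitz function of $(\log\phi_n,\Sigma_n)$. The lemma follows from \eqref{hat}.
\end{proof}

\begin{lemma}[Removing]\label{remove}
Let $u(t_0)=U^m(t_0;\xi)+u_0$, with $u_0\in\ell^2_a$ and $\|u_0\|$ sufficiently small. The top of the spectrum of $L(u)$ is an eigenvalue $\lambda=2\cosh\kappa_m^+$. If $\phi$ is its positive unit eigenvector, then for both $\nu=0$ and $\nu=a$,
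\[
|\kappa_m^+-\kappa_m|+\|\cC_-(u,\phi)(t_0)-U^{m-1}(t_0;\xi')\|_\nu\le K\|u_0\|_\nu .
\]
\end{lemma}

\begin{proof}
We work at time $t_0$. The top eigenvalue of $L(U^m)$ is isolated and simple, so it and its eigenvector $\phi^0$ perturb continuously with $u_0\in\ell^2$. Fix $\eps>0$ such that $\mu=2\kappa_m-6\eps>a$.

For the zero state and $\lambda=2\cosh\kappa_m$, formula \eqref{weyl} gives $\rho_n=e^{-\kappa_m}$. By continuity of \eqref{weyl}, and of its mirror image on the left half-line, there is an $N$ such that for all sufficiently small $u_0$
\begin{equation}\label{tails}
|\log\rho_n\pm\kappa_m|\le\eps\qquad\text{for }\pm n\ge N .
\end{equation}
In particular $\phi_n\le Ke^{-\mu|n|/2}$. The identity
\[
(\lambda-2\cosh\kappa_m)\langle\phi,\phi^0\rangle=\langle(L(u)-L(U^m))\phi,\phi^0\rangle
\]
now gives $|\kappa_m^+-\kappa_m|\le K\sum_ne^{-\mu|n|}|(u_0)_n|\le K\|u_0\|_\nu$.

Let $\tilde u$ be the $m$-soliton with $\kappa_m$ replaced by $\kappa_m^+$. It has the same top eigenvalue as $u$, it satisfies \eqref{tails}, and $\cC_-(\tilde u,\tilde\phi)=U^{m-1}(\cdot;\xi')$. Since $U^m(t_0;\xi)$ depends smoothly on $\xi$ in $\ell^2_\nu$ (see the Appendix), we have $\|\Delta u\|_\nu\le K\|u_0\|_\nu$.

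Subtracting the two equations \eqref{riccati} gives
\[
A_n\Delta\rho_n=\frac{A_{n-1}\Delta\rho_{n-1}}{\rho_{n-1}\tilde\rho_{n-1}}+O(|\Delta u_{n-1}|+|\Delta u_n|).
\]
By \eqref{tails}, this recurrence contracts by a factor $e^{-\mu}$ in the forward direction to the left of $-N$, and in the backward direction to the right of $N$. Also $\Delta\rho$ is bounded. Iterating from $-\infty$ if $n\le0$, and from $+\infty$ if $n>0$, we obtain
\[
|\Delta\rho_n|\le K\sum_ke^{-\mu|n-k|}|\Delta u_k| .
\]

Here $Y_n=\phi_n^2/\sum_{k\le n}\phi_k^2\in(0,1]$, so $1-Y_{n+1}=1/(1+\rho_n^2Y_n)$. Therefore $1-Y$ is bounded below, and
\[
\Delta Y_{n+1}=(1-Y_{n+1})(1-\tilde Y_{n+1})\rho_n^2\,\Delta Y_n+O(|\Delta\rho_n|).
\]
The coefficient is bounded, and it is at most $e^{-\mu}$ for $|n|\ge N$. For $n\ge N$ this is immediate from \eqref{tails}. For $n\le-N$, use in addition that
\[
1-Y_{n+1}=\sum_{k\le n}\phi_k^2\Big/\sum_{k\le n}\phi_{k+1}^2\le e^{-2\kappa_m+2\eps},
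\]
and likewise for $\tilde Y$. Iterating from $-\infty$ gives $|\Delta Y_n|\le K\sum_{k<n}e^{-\mu(n-k)}|\Delta\rho_k|$. Convolution with $e^{-\mu|n|}$ is bounded on $\ell^2_\nu$, so \eqref{hat} finishes the proof.
\end{proof}

\subsection{Stability estimates}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Put $\omega'=ca-\beta'>\omega$. Estimate \eqref{nl1} is equivalent to
\begin{equation}\label{growth}
\|v(t)\|_a\le Ke^{\omega'(t-t_0)}\|u_0\|_a .
\end{equation}
Since $a/2<\kappa_1$, we have $\omega<a\sinh\kappa_1/\kappa_1$. We may decrease $\omega'$, and so assume that $\omega'<a\sinh\kappa_1/\kappa_1$. We prove by induction on $m$ the estimate \eqref{growth}, the bound $|\kappa^+-\kappa|\le K\|u_0\|$, and the assertion about $|\xi^+-\xi|$.

If $m=0$, conservation of $H$ gives $\|u(t)\|\le K\delta$. Thus $\|\dot u-Ju\|_a\le K\delta\|u\|_a$. The case $m=0$ of Section 2 bounds $e^{tJ}$ on $\ell^2_a$ by $Ke^{\omega t}$. Duhamel's formula and Gronwall's inequality give \eqref{growth} for small $\delta$.

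For $m\ge1$, let $u'=\cC_-(u,\phi)$ be the solution of Lemma \ref{remove}, so that $u=\cC_+(u',\hat\phi)$. The induction hypothesis provides an $(m-1)$-soliton $\tilde u'$ with
\[
\|u'(t)-\tilde u'(t)\|_a\le Ke^{\omega'(t-t_0)}\|u_0\|_a .
\]
The spectra of $L(u')$ and $L(\tilde u')$ lie below $2\cosh\kappa_{m-1}+K\delta$, where $\kappa_0=0$. This holds at $t_0$, and hence at all times. So Lemma \ref{add} applies at $\lambda=2\cosh\kappa_m^+$. By Proposition \ref{classical}(iii), it compares $u$ with an $m$-soliton $U^m(\cdot;\xi^+)$, and \eqref{growth} follows.

To complete the induction we must estimate the last phase when $\|u_0\|_a$ is small. In Proposition \ref{classical}(iii) we have $\log\sigma=-(S-I)^{-2}(R^m-R^{m-1})$ in $\ell^2_a$. The weighted estimates at $t=t_0$, for $m$ and $m-1$ solitons, therefore show that $\log\sigma_0(t_0)$ changes by at most $K\|u_0\|_a$ when $\xi$ is replaced by $\xi^+$. But $\sigma_0(t_0)=1+e^{-2\gamma_m}h(\xi',\kappa_m)$ with $h$ smooth and positive. Hence $|\gamma_m^+-\gamma_m|\le K\|u_0\|_a$.

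We turn to \eqref{nl2}, and write $U=U^m(\cdot;\xi^+)$. As $b$ and $Db$ are bounded, the formula for $\partial_{\gamma_j}e^{-Q}$ in Section 2.1 gives $|\partial_{\gamma_j}Q|\le Ke^{-2|\theta_j|}$. Since $Q$ depends on $(n,t)$ only through the $\theta_j$, it follows that
\begin{equation}\label{local}
|U_n(t)|\le K\sum_je^{-2|\theta_j|}.
\end{equation}
So $\|v(t)\|\le K$ whatever the phases are, which proves \eqref{nl2} if $\|u_0\|_a\ge\delta$.

Otherwise $|\xi^+-\xi|\le K\|u_0\|_a$, and so $\|v(t_0)\|\le K(\|u_0\|+\|u_0\|_a)$. Using $e^{-2|\theta_j|}\le e^{a\theta_j/\kappa_j}$ in \eqref{local}, we get $|\dot R_n|\le Ke^{an-\omega''t}$ for $t\ge t_0$, with a fixed $\omega''>\omega'$. As in \cite{FP,BHW}, consider
\[
\mathcal E=H(u)-H(U)-\langle H'(U),v\rangle ,
\]
which is comparable to $\|v\|^2$. Conservation of $H$ and the antisymmetry of $J$ give
\[
\dot{\mathcal E}=\langle\dot U,H'(u)-H'(U)-H''(U)v\rangle
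\le K\sum_n|\dot R_n||v_n|^2\le Ke^{-\omega''t}\|v\|_a\sqrt{\mathcal E}.
\]
Inserting \eqref{growth} and integrating proves \eqref{nl2}.

The statement for $t\le t_0$ follows from the reflection $Q_n(t)\mapsto-Q_{-n}(-t)$. It preserves \eqref{toda}, exchanges $\ell^2_a$ with $\ell^2_{-a}$, and maps $m$-solitons to $m$-solitons (see the Appendix).
\end{proof}

\section{Appendix: The soliton formula and the unweighted estimate}

\subsection{Two forms of the $m$-soliton}

The determinant used in \cite{Toda,BHW} is
\begin{equation}\label{taustar}
\tau_n^*=\det\Big(\delta_{ij}+\frac{e^{-\theta_i-\theta_j}}{1-e^{-\kappa_i-\kappa_j}}\Big).
\end{equation}
Let $\Lambda_{ij}=(z_i-z_j)^2/(z_iz_j-1)^2$ and
\[
\Theta(\zeta)=\sum_{I\subset\{1,\dots,m\}}\ \prod_{i\in I}\zeta_i\prod_{i,j\in I,\ i<j}\Lambda_{ij}.
\]
Cauchy's determinant formula gives $\tau=\Theta(\zeta)$ with $\zeta_i=e^{2\theta_i}/(z_i^2-1)$, and $\tau^*=\Theta(\zeta^*)$ with $\zeta_i^*=e^{-2\theta_i}/(1-z_i^{-2})$. Replacing each $I$ by its complement shows that
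\[
\Theta(\zeta)=\Theta(\zeta')\prod_i\zeta_i\prod_{i<j}\Lambda_{ij},\qquad
1/\zeta_i'=\zeta_i\prod_{j\ne i}\Lambda_{ij}.
\]
Therefore $Q^m_n=\log(\tau^*_n/\tau^*_{n+1})-2\sum_j\kappa_j$, once the phases in $\tau^*$ are shifted by a smooth function of $\kappa$. Such a shift does not change the span of the $\partial U^m$, so it does not change $X_m$.

Using $\tau$ for $n\le0$ and $\tau^*$ for $n\ge0$, we see that at a fixed time $U^m$ and its parameter derivatives decay like $e^{-2\kappa_1|n|}$ times a polynomial. This gives the smoothness in $\xi$ used in Section 3. The identity $\tau_{1-n}(-t;\kappa,\gamma)=\tau_n^*(t;\kappa,-\gamma)$ gives the invariance under reflection.

If two of the $\kappa_j$ coincide, then $\Lambda_{ij}=0$ and the solution is an $(m-1)$-soliton. Its neutral modes are sums of the original ones, so Theorem \ref{main} covers this degenerate case as well.

\subsection{The weighted norm in \eqref{nl2} is needed}

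This subsection justifies the Remark in Section 1.2 and is not used elsewhere.

\begin{proposition}\label{false}
Let $m=1$, $t_0=0$, $c_1=\sinh\kappa/\kappa$ and $\omega<\omega'<ac_1$. It is impossible to choose, for all small $u_0\in\ell^2\cap\ell^2_a$, parameters $\xi(t)$ with $\xi(0)\to\xi$ as $u_0\to0$, in such a way that $v(t)=u(t)-U^1(t;\xi(t))$ satisfies $\|v(t)\|_a=O(e^{\omega't})$ and satisfies \eqref{printed} with $K$ independent of $u_0$.
\end{proposition}

\begin{proof}
Suppose it were possible. Take $u_0=\eps h$ with $h\in X_1(0)\cap\ell^2$, and let $\xi^+=\xi+O(\eps)$ be given by Theorem \ref{nonlinear}.

For one soliton, $(e^{-R_n}-1)^{-1/2}=\cosh(\theta+\text{const})/\sinh\kappa$. So three consecutive values of $R$ near the center determine $\kappa$ and $\theta$ smoothly. A sequence whose $\ell^2_a$ norm is $O(e^{\omega't})$ is exponentially small near the center. Applying this to $U^1(t;\xi(t))-U^1(t;\xi^+)$ shows that $\xi(t)\to\xi^+$. Next let $\eta$ be a limit point of $(\xi^+-\xi)/\eps$ as $\eps\to0$. By \eqref{growth} and Theorem \ref{main}, $\|\eta\cdot\partial_\xi U^1(t)\|_a=O(e^{\omega't})$, and the same observation gives $\eta=0$.

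Now \eqref{printed} gives $|\xi(0)-\xi^+|\le K\|v(0)\|^2$. As $\|v(0)\|\to0$, it follows that $\|v(0)\|=O(\eps)$, and then that $\xi(t)=\xi+o(\eps)$. Dividing \eqref{printed} by $\eps^2$, we obtain in the limit
\begin{equation}\label{l2lin}
\|\Phi(t,0)h\|^2\le K\|h\|^2\qquad\text{for all }t\ge0 .
\end{equation}

Of the two functionals defining $X_1(0)$, the one for $\gamma$ is a multiple of $\langle\cdot,H'(U^1)\rangle$. It is bounded on $\ell^2$ and vanishes on $\partial_\gamma U^1(0)$. The one for $\kappa$ is unbounded on $\ell^2$, since $\partial_\kappa Q^1_n\to-2$ as $n\to+\infty$. Hence there are $h_l\in X_1(0)\cap\ell^2$ converging in $\ell^2$ to $\partial_\gamma U^1(0)$. By continuity, \eqref{l2lin} holds for $h_l-\partial_\gamma U^1(0)$. Thus $\Phi(t,0)h_l\to\partial_\gamma U^1(t)$ in $\ell^2$, uniformly in $t$. But near the center of the soliton each $\Phi(t,0)h_l$ tends to zero as $t\to\infty$, by Theorem \ref{main}, whereas $\partial_\gamma U^1(t)$ does not. This is a contradiction.
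\end{proof}

\end{document}
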